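\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,{\rm d}}
\newcommand{\ud}{u_\delta}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\dv}{\operatorname{div}}
\title{Splitting-type problems with mixed linear-superlinear growth: Lipschitz regularity without ellipticity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relaxed Dirichlet problem with Lipschitz data is studied for
\[
J[w]=\int_\Omega\big[f_1(\partial_1w)+f_2(\partial_2w)\big]\D x ,
\]
where $f_1$ is convex with linear growth and $f_2$ is strictly convex and superlinear. If $\Omega\subset\R^2$ is normal w.r.t.\ the $x_2$-axis, the minimizer is unique and locally Lipschitz without any further hypothesis. It is of class $C^{1,\alpha}$ if $f_i\in C^2$ and $f_i''>0$. This removes all restrictions on the exponents from the regularity theorems of Bildhauer and Fuchs, in particular the condition $\mu<2$. Even the splitting structure can be dropped. Lipschitz regularity holds on all planar Lipschitz domains if and only if the graph of $f_1$ has no asymptote. In higher dimensions we cover every $\mu$ on convex domains and on cylinders.\footnote{AMS-Classification: 49N60, 49J45, 35B50}
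\end{abstract}

\section{Introduction}

The regularity of minimizers under nonstandard growth is usually derived from a balance between the lower and the upper bound for the Hessian of the density. For problems with linear growth, the recent examples of De Filippis \cite{DF} and Gmeineder \cite{Gm} show that such a balance is necessary in general. For sums of superlinear powers of the partial derivatives, on the other hand, bounded minimizers are locally Lipschitz without a bound on the gap between the exponents (see \cite{BB}, \cite{BBL}). Here we consider the mixed situation studied by Bildhauer and Fuchs in \cite{BF}.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $u_0:\R^n\to\R$ be Lipschitz. We write $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, $\nabla=(\partial_1,\nabla')$ and suppose that
\begin{equation}\label{split}
\begin{array}{c}
f(\xi)=f_1(\xi_1)+f_2(\xi'),\\[1ex]
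f_1:\R\to[0,\infty)\mbox{ is convex},\quad a_1|t|-a_2\le f_1(t)\le a_3|t|+a_4,\quad a_1>0,\\[1ex]
f_2:\R^{n-1}\to[0,\infty)\mbox{ is strictly convex},\quad \lim\limits_{|\xi'|\to\infty}f_2(\xi')/|\xi'|=\infty .
\end{array}
\end{equation}
The relaxed Dirichlet problem for $J[w]=\int_\Omega f(\nabla w)\D x$ is to minimize
\begin{equation}\label{K}
K[w]=\int_\Omega f(\nabla^aw)\D x+\int_\Omega f^\infty\Big(\frac{\nabla^sw}{|\nabla^sw|}\Big)\D|\nabla^sw|+\int_{\partial\Omega}f^\infty\big((u_0-w)\nu\big)\D\mathcal H^{n-1}
\end{equation}
in $\BV(\Omega)$. Here $f^\infty(\xi)=\lim_{t\to\infty}f(t\xi)/t\in[0,\infty]$ and $\nu$ is the outer normal. Finite energy forces $\nabla'w\in L^1$ and $(w-u_0)\nu'=0$ on $\partial\Omega$, so this is the relaxed problem of \cite{BF}.

The paper \cite{BF} works with $n=2$ and with domains that are normal w.r.t.\ the $x_2$-axis,
\begin{equation}\label{normal}
\Omega=\{x:\ a<x_1<b,\ \kappa_1(x_1)<x_2<\kappa_2(x_1)\}.
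\end{equation}
For us it suffices that $\kappa_1<\kappa_2$ are locally Lipschitz on $(a,b)$. The regularity theory of \cite{BF} assumes $f_i\in C^2$ and
\begin{align}
c^{-1}(1+|t|)^{-\mu}&\le f_1''(t)\le c(1+|t|)^\gamma,\qquad \mu>1,\ \gamma\ge0,\label{e1}\\
c^{-1}(1+|\xi'|)^{-\hat\mu}I&\le D^2f_2(\xi')\le c(1+|\xi'|)^{q-2}I,\label{e2}
\end{align}
where either $q=2$ and $\hat\mu<2$, or $q=2-\hat\mu=p>1$. If $\gamma=0$, then $\partial_2u\in L^\chi_{\rm loc}$ for all finite $\chi$. In the case of $p$-growth with $\gamma<p/(p+1)$, this holds for some $\chi>p+1$ (\cite{BF}, Theorems 4.2 and 4.3). Regularity of $\partial_1u$ and uniqueness of $u$ are obtained for $\gamma=0$ and $\mu<2$ (\cite{Bi}, Theorem 6.5, and \cite{BF}, Theorem 4.4, Corollaries 4.2 and 5.1).\footnote{The inequality ``$2<\mu$'' in the statement of Theorem 4.4 of \cite{BF} is a misprint. Its proof uses $\mu<2$.}

The closest later work known to us is that of Beck, Gmeineder and Sch\"affner \cite{BGS} on general, possibly vectorial, $(\mu,q)$-elliptic densities. For $n=2$ they prove $W^{1,1}$-regularity and higher integrability if $\mu\le2$ and $\mu+q<4$, and $C^{1,\alpha}$-regularity if $\max\{2,q\}+3\mu<6$. A splitting density has $q\ge2$ in their scale, so again $\mu<2$.

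Let us now describe our results. Sections \ref{approx} and \ref{exist} provide a regularization and show that $K$ has exactly one minimizer $u$. Section \ref{tools} contains three elementary lemmas. In Sections \ref{plane} and \ref{higher} we prove the following.
\begin{itemize}
\item On a domain \eqref{normal}, hypothesis \eqref{split} alone implies that $u$ is locally Lipschitz (Theorem \ref{main}). Under \eqref{e1} and \eqref{e2} we get $u\in C^{1,\alpha}(\Omega)$ for all values of $\mu$, $\gamma$, $\hat\mu$ and $q$.
\item On every planar Lipschitz domain $\partial_2u$ is locally bounded. The same is true for $\partial_1u$, for all domains and data, exactly if the graph of $f_1$ has no asymptote. Otherwise $u$ can jump (Theorem \ref{sharp}). In the scale \eqref{e1}, the optimal range for general domains is therefore $\mu\le2$.
\item Theorem \ref{main} extends to densities without splitting structure (Theorem \ref{nosplit}).
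\item In any dimension, on convex domains and on cylinders, $u\in C^{1,\alpha}(\Omega)$ for all $\mu$ and $\gamma$, provided that $\hat\mu+\max\{q,2\}<4$ (Theorem \ref{nd}). This includes both classes of functions $f_2$ mentioned above.
\end{itemize}
For $n\ge3$ we do not determine the exact class of admissible domains, nor whether the condition on $\hat\mu$ and $q$ can be weakened.

Several ingredients have a history. Two-point maximum principles are a standard tool, see \cite{IL}. Here we double a single variable and localize with a bilinear term. The use of tangent planes goes back to Rad\'o's lemma on saddle surfaces (\cite{GT}, Chapter 12), and quasiconformal maps were used for planar gradient bounds by Finn \cite{Fi}. Second order estimates are combined with maximum principles for planar orthotropic equations in \cite{LR}. Segments on which a gradient constraint is saturated are central in \cite{DS} and \cite{DF}. A phenomenon related to Theorem \ref{main} is the interior positivity of the density in one-dimensional mean field games \cite{MM}.

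\section{Approximation procedure}\label{approx}

In this section and the next we mostly need only the following consequences of \eqref{split}:
\begin{equation}\label{H}
\begin{array}{l}
f:\R^n\to[0,\infty)\mbox{ is convex and }f(\xi)\ge c^{-1}|\xi|-c,\\[.5ex]
f^\infty(\xi)=\infty\mbox{ whenever }\xi'\ne0,\\[.5ex]
\mbox{every segment on which $f$ is affine is parallel to }e_1 .
\end{array}
\end{equation}
Let $\hat w$ be the extension of $w\in\BV(\Omega)$ by $u_0$. Then $K[w]$ is the mass of $\overline\Omega$ under the measure $f(\nabla\hat w)=f(\nabla^a\hat w)\D x+f^\infty(\nabla^s\hat w)$. Results of the following type are known (compare \cite{BF}, Corollary 3.1, and \cite{Bo}). We include a proof since we have no $\Delta_2$-condition.

\begin{lemma}\label{gap}
Under \eqref{H} we have $\inf_{u_0+C_0^\infty(\Omega)}J=\inf_{\BV(\Omega)}K$.
\end{lemma}

\emph{Proof.} Only ``$\le$'' needs a proof. Let $K[w]<\infty$. By the chain rule in $\BV$, truncation at the levels $\pm N$, $N>\sup_\Omega|u_0|$, increases $K$ by at most $f(0)|\{|w|\ge N\}|$. So we may assume that $w$ is bounded.

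Put $v=\hat w-u_0$ and let $\rho_\eps$ be a radial mollifier. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\theta_i\}$ on $\overline\Omega$ and vectors $z_i$ such that, with $S^i_\eps g(x)=(\rho_\eps*g)(x+\eps z_i)$,
\[
v_\eps:=\sum_i\theta_iS_\eps^iv\in C_0^\infty(\Omega)\quad\mbox{for small }\eps .
\]
On $\Omega$ we have $\nabla u_0+\nabla v_\eps=\sum_i\theta_i\nabla S^i_\eps\hat w+r_\eps$, where
\[
r_\eps=\nabla u_0-\sum_i\theta_iS^i_\eps\nabla u_0+\sum_i(S^i_\eps v)\nabla\theta_i
\]
is uniformly bounded and tends to $0$ in $L^1(\Omega)$. For $0<\lambda<1$, convexity and Jensen's inequality give
\[
J[u_0+\lambda v_\eps]\le\lambda\sum_i\int_\Omega\theta_iS^i_\eps\big(f(\nabla\hat w)\big)\D x+(1-\lambda)\int_\Omega f\Big(\nabla u_0+\frac{\lambda r_\eps}{1-\lambda}\Big)\D x .
\]
The upper limit as $\eps\to0$ is at most $\lambda K[w]+(1-\lambda)J[u_0]$. Now let $\lambda\to1$. \qed

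For $0<\delta<1$ we define
\begin{equation}\label{fd}
g_\delta(\xi)=\min_\zeta\Big\{f(\zeta)+\frac{|\xi-\zeta|^2}{2\delta}\Big\},\qquad f_\delta(\xi)=(\rho_\delta*g_\delta)(\xi)+\frac\delta2|\xi|^2 .
\end{equation}
Then $f_\delta$ is smooth, $\delta I\le D^2f_\delta\le(\delta+1/\delta)I$, and $f_\delta\to f$ locally uniformly. Moreover, for every $m>0$,
\begin{equation}\label{low}
f_\delta(\xi)\ge f^{(m)}(\xi)-\frac{\delta m^2}2+\frac\delta2|\xi|^2,\qquad f^{(m)}(\xi):=\inf_\zeta\{f(\zeta)+m|\xi-\zeta|\}.
\end{equation}
Let $\ud$ minimize $\int_\Omega f_\delta(\nabla w)\D x$ in $u_0+W^{1,2}_0(\Omega)$ and put $\sigma_\delta=Df_\delta(\nabla\ud)$. By the classical uniformly elliptic theory (\cite{GT}, \cite{Gi}),
\[
\ud\in C^\infty(\Omega)\cap C(\overline\Omega),\qquad\dv\sigma_\delta=0,\qquad\operatorname{osc}_\Omega\ud\le\omega_0:=1+\operatorname{osc}_{\partial\Omega}u_0 .
\]
From now on $\delta$ is small and constants $c$ do not depend on $\delta$. We have
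\begin{equation}\label{energy}
\int_\Omega\big[|\nabla\ud|+\delta|\nabla\ud|^2+|\sigma_\delta|\big]\D x\le c .
\end{equation}
For the first two terms compare $\ud$ with $u_0$ and use \eqref{low}. For the third, take $\zeta=\nabla u_0+\sigma_\delta/|\sigma_\delta|$ (with $0/0=0$) in the convexity inequality $\sigma_\delta\cdot(\zeta-\nabla\ud)\le f_\delta(\zeta)$ and use $\int_\Omega\sigma_\delta\cdot\nabla(u_0-\ud)\D x=0$.

Under \eqref{split} the regularization splits as well, $f_\delta(\xi)=f_{1,\delta}(\xi_1)+f_{2,\delta}(\xi')$. Writing $f_1'$ for the right derivative, we have
\begin{equation}\label{f1d}
f_1'(t-1)\le f_{1,\delta}'(t)-\delta t\le f_1'(t+1).
\end{equation}
Indeed, $\partial_1g_\delta(\xi)=(\xi_1-\zeta_1)/\delta$ is a subgradient of $f_1$ at $\zeta_1$, where $\zeta$ is the minimum point in \eqref{fd}. In particular $|\xi_1-\zeta_1|\le c\delta$.

\section{Existence and uniqueness of solutions}\label{exist}

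\begin{theorem}\label{ex}
Under \eqref{H} the functional $K$ has exactly one minimizer $u$. The functions $\ud$, and every $J$-minimizing sequence from $u_0+W^{1,1}_0(\Omega)$, converge to $u$ in $L^1(\Omega)$.
\end{theorem}

\emph{Proof of Theorem \ref{ex}.} Let $K_m$ be the functional \eqref{K} for the density $f^{(m)}$, which has linear growth. It is lower semicontinuous under weak* convergence in $\BV$ (\cite{AFP}, Theorem 2.34, applied to $\nabla\hat w$). Since $f^{(m)}\uparrow f$ and $(f^{(m)})^\infty\uparrow f^\infty$, we have $K_m\uparrow K$. So $K$ is lower semicontinuous too, and cluster points of $J$-minimizing sequences minimize $K$ by Lemma \ref{gap}.

By \eqref{energy}, the family $\{\ud\}$ is precompact in $L^1$. For a cluster point $u$ as $\delta\to0$ and for $w\in u_0+C_0^\infty(\Omega)$, \eqref{low} gives
\[
K_m[u]\le\limsup_{\delta\to0}\int_\Omega f_\delta(\nabla\ud)\D x\le\lim_{\delta\to0}\int_\Omega f_\delta(\nabla w)\D x=J[w].
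\]
Hence $u$ minimizes $K$.

Let $w$ be another minimizer. Then $K[(u+w)/2]=K[u]$, so $f$ is affine between $\nabla^au$ and $\nabla^aw$ almost everywhere. By \eqref{H}, the measures $\nabla'\hat u$ and $\nabla'\hat w$ have the same absolutely continuous part and no singular part. Thus $\nabla'(\hat u-\hat w)=0$ in $\R^n$. As $\hat u-\hat w$ has compact support, it vanishes. \qed

\begin{remark}\label{upgrade}
Suppose that $u$ is locally Lipschitz. Then $u\in W^{1,1}(\Omega)$. If moreover $f\in C^2$ and $D^2f>0$, then $u\in C^{1,\alpha}(\Omega)$ for all $\alpha<1$. Indeed, $\dv Df(\nabla u)=0$ is then locally uniformly elliptic. Difference quotients and the De Giorgi--Nash theorem show that $\nabla u$ is continuous, and the equation for $\partial_iu$ then has continuous coefficients.
\end{remark}

\section{Auxiliary results}\label{tools}

The first lemma involves no quantitative information on the coefficients.

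\begin{lemma}\label{two}
Let $G\subset\R^n$ be bounded and open, and let $v\in C^2(G)\cap C(\overline G)$ solve
\[
a_0(x)\,\partial_{11}v+A(\nabla'v):(\nabla')^2v=0,\qquad a_0>0,\quad A\ge0 .
\]
Let $R>0$, $L\in\R$ and $\eps,\omega\ge0$. On the set $Z$ of all $(s,t,y)$ with $-R\le t\le s\le R$ and $(s,y),(t,y)\in\overline G$ put
\[
E=v(s,y)-v(t,y)-L(s-t).
\]
Suppose that $E\le\omega$ on $Z$, and that $E\le\eps$ if $-R<t\le s<R$ and one of the points $(s,y)$, $(t,y)$ lies on $\partial G$. Then
\[
v(s,y)-v(0,y)\le\eps+(L+\omega/R)\,s\quad\mbox{for all }(s,0,y)\in Z .
\]
In particular, if $\eps=0$, then $\partial_1v\le L+\omega/R$ on $G\cap\{x_1=0\}$.
\end{lemma}

\emph{Proof.} It suffices to show that
\[
\Psi:=E-\eps-\omega\Big[1-\frac{(R-s)(R+t)}{R^2}\Big]\le0\quad\mbox{on }Z .
\]
Otherwise, for small $\lambda>0$, the function $\Psi+\lambda(s^2+t^2)$ attains its maximum over $Z$ at a point where $\Psi>0$. The bracket is nonnegative, and it equals $1$ if $s=R$ or $t=-R$. So at this point $-R<t<s<R$ and $(s,y),(t,y)\in G$.

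The bracket is affine in each variable separately. Varying $s$, $t$ and $y$ one at a time, we therefore get
\[
\partial_{11}v(s,y)<0<\partial_{11}v(t,y),\quad\nabla'v(s,y)=\nabla'v(t,y),\quad(\nabla')^2v(s,y)\le(\nabla')^2v(t,y).
\]
The matrix $A$ is the same at both points, and the equation yields
\[
0<A:(\nabla')^2v(s,y)\le A:(\nabla')^2v(t,y)<0 ,
\]
a contradiction. \qed

The second lemma supplies boundary information for Lemma \ref{two}.

\begin{lemma}\label{slice}
Let $Q=(-3R,3R)^2$ and let $\tau\in C^\infty(Q;\R^2)$ satisfy
\[
\dv\tau=0,\qquad\partial_2\tau_1\,\partial_1\tau_2\ge0,\qquad\int_Q\big[\tau_1^2+|\tau_2|\big]\D x\le C .
\]
Then there are $t_-\in[-2R,-R]$ and $t_+\in[R,2R]$ such that $|\tau_2|\le c(C,R)$ on $\{t_\pm\}\times[-2R,2R]$.
\end{lemma}

\emph{Proof.} Let $h=\arctan$ and $H(s)=\int_0^sh$. Choose $\eta\in C_0^\infty(Q)$ with $\eta=1$ on $[-2R,2R]^2$. We test $\dv\partial_2\tau=0$ with $\eta^2h(\tau_2)$, drop the term $\eta^2h'\partial_2\tau_1\partial_1\tau_2\ge0$ and integrate by parts in $x_2$:
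\[
\int\eta^2h'(\tau_2)|\partial_2\tau_2|^2\le\int\tau_1\big[h'(\tau_2)\partial_2\tau_2\,\partial_1(\eta^2)+h(\tau_2)\partial_{12}(\eta^2)\big]+\int H(\tau_2)\partial_{22}(\eta^2).
\]
Since $h'\le1$, $|h|\le2$ and $H(s)\le2|s|$, Young's inequality bounds the left-hand side, which equals $\int\eta^2|\partial_2\operatorname{arsinh}\tau_2|^2$. By Fubini's theorem there are $t_\pm$ with
\[
\int_{-2R}^{2R}\big[|\tau_2|+|\partial_2\operatorname{arsinh}\tau_2|^2\big](t_\pm,x_2)\D x_2\le c(C,R).
\]
Hence $\operatorname{arsinh}\tau_2$ is bounded on these two segments. \qed

The third lemma is the classical saddle property.

\begin{lemma}\label{saddle}
Let $G\subset\R^2$ be a simply connected domain and let $v\in C^2(G)$ solve $A(x):D^2v=0$ with $A$ continuous and positive definite. If $v(z)=0$, $\nabla v(z)=0$ and $D^2v(z)\ne0$ at some $z\in G$, then $\{v>0\}$ is disconnected.
\end{lemma}

\emph{Proof.} The equation gives $\det D^2v(z)<0$. So there are two segments $S_\pm$ crossing at $z$ with $\pm v>0$ on $S_\pm-\{z\}$. If $\{v>0\}$ were connected, we could join the two halves of $S_+$ and obtain a simple closed polygon in $\{v>0\}\cup\{z\}$ which agrees with $S_+$ near $z$. Its interior lies in $G$ and contains points of $S_-$. This contradicts the minimum principle. \qed

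\begin{remark}\label{flat}
Let $v$ be of class $C^2$ on a domain and let $\mathcal O\subset\R^2$ be open. Suppose that $\nabla v\notin\mathcal O$ at all points where $D^2v\ne0$. Then either $\nabla v\notin\mathcal O$ everywhere or $v$ is affine, because for $\xi\in\mathcal O$ the set $\{\nabla v=\xi\}$ is open and closed.
\end{remark}

\section{Regularity in the two-dimensional case}\label{plane}

Throughout this section $n=2$.

\subsection{Normal domains}

\begin{theorem}\label{main}
Suppose that we have \eqref{split} and \eqref{normal}. Then the unique minimizer $u$ of $K$ belongs to $W^{1,1}(\Omega)\cap W^{1,\infty}_{\rm loc}(\Omega)$. If in addition $f_i\in C^2$ and $f_i''>0$ for $i=1,2$, then $u\in C^{1,\alpha}(\Omega)$ for all $\alpha<1$.
\end{theorem}

\emph{Proof of Theorem \ref{main}.} We proceed in three steps.

\emph{Step 1. The superlinear direction.}

\begin{proposition}\label{p2}
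Assume \eqref{split} and let $\Omega\subset\R^2$ be any bounded Lipschitz domain. Then $\partial_2\ud$ is locally bounded in $\Omega$, uniformly as $\delta\to0$.
\end{proposition}

\emph{Proof of Proposition \ref{p2}.} After a translation let $Q=(-3R,3R)^2\Subset\Omega$. We have
\[
\partial_2\sigma_{\delta,1}\,\partial_1\sigma_{\delta,2}=f_{1,\delta}''\,f_{2,\delta}''\,|\partial_{12}\ud|^2\ge0 ,
\]
and $\sigma_{\delta,1}$ is bounded in $L^2$ by \eqref{energy} and \eqref{f1d}. Lemma \ref{slice} gives $|\sigma_{\delta,2}|\le c_0$ on two segments $\{t_\pm\}\times[-2R,2R]$, with $c_0$ independent of $\delta$.

Choose $L>0$ with $f_2(\pm L)-f_2(0)>c_0L$. Then $\pm f_{2,\delta}'(\pm L)>c_0$ for small $\delta$, so $|\partial_2\ud|\le L$ on the two segments. We apply Lemma \ref{two} to $\pm\ud$, with the variables interchanged, on the rectangles $(t_-,t_+)\times(y-R,y+R)$, $|y|\le R$. It gives $|\partial_2\ud|\le L+\omega_0/R$ on $(-R,R)^2$. \qed

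\emph{Step 2. The linear direction.}

\begin{proposition}\label{cone}
Assume \eqref{H} and \eqref{normal}, and let $a<a'<b'<b$. Then
\[
|\partial_1\ud|\le c\,(1+|\partial_2\ud|)\quad\mbox{on }\Omega':=\Omega\cap\{a'<x_1<b'\}.
\]
\end{proposition}

\emph{Proof of Proposition \ref{cone}.} Fix $R>0$ with $[a'-R,b'+R]\subset(a,b)$. Let $L$ be a common Lipschitz constant of $\kappa_i$ and $u_0(\cdot,\kappa_i(\cdot))$, $i=1,2$, on this interval. We claim that on $\Omega'$ the gradient $\nabla\ud$ omits
\[
\mathcal O=\Big\{\xi:\ |\xi_1|>L(1+|\xi_2|)+\frac{\omega_0+|\xi_2|\operatorname{diam}\Omega}R\Big\}.
\]
If $\ud$ is affine on $\Omega'$, this follows from its boundary values. So by Remark \ref{flat} we only have to exclude a point $z\in\Omega'$ with $\xi=\nabla\ud(z)\in\mathcal O$ and $D^2\ud(z)\ne0$. Let $\xi_1>0$, the other case being symmetric, and put
\[
G=\Omega\cap\{|x_1-z_1|<R\},\qquad v=\ud-\ud(z)-\xi\cdot(x-z).
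\]
Then $D^2f_\delta(\nabla\ud):D^2v=0$.

Since $\xi\in\mathcal O$, the function $v$ is positive on the left side of $G$, negative on the right side, and strictly decreasing in $x_1$ along both graphs. Hence $\partial G\cap\{v>0\}$ is an arc. By the maximum principle, the closure of each component of $G\cap\{v>0\}$ meets this arc. So $\overline G\cap\{v>0\}$ is connected.

Now $\overline G$ is homeomorphic to a closed rectangle. A relatively open connected subset of a closed rectangle stays connected when the boundary points are removed, because paths can be pushed slightly inwards. Thus $G\cap\{v>0\}$ is connected, contrary to Lemma \ref{saddle}. \qed

\emph{Step 3. Conclusion.} By the two propositions, $\nabla\ud$ is locally bounded uniformly as $\delta\to0$. Theorem \ref{ex} and Remark \ref{upgrade} complete the proof. \qed

\subsection{Arbitrary Lipschitz domains}

Let $\beta_\pm=\lim_{t\to\pm\infty}f_1'(t)$, so that $\beta_-<0<\beta_+$. The graph of $f_1$ has no asymptote exactly if
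\begin{equation}\label{div}
\int_0^\infty(\beta_+-f_1')\D t=\infty=\int_{-\infty}^0(f_1'-\beta_-)\D t .
\end{equation}
For $f_1\in C^2$ this says that $|t|f_1''(t)$ is integrable on neither half-line. The same condition characterizes global Lipschitz solvability for radial densities with linear growth \cite{BBM}. It follows from \eqref{e1} if $\mu\le2$. It fails for $f_1''=(1+t^2)^{-\mu/2}$ with $\mu>2$, for instance for $f_1=\sqrt{1+t^2}$.

\begin{theorem}\label{sharp}
Suppose that we have \eqref{split}.
\begin{enumerate}
\item[i)] For all bounded Lipschitz domains and all Lipschitz data, $\partial_2u\in L^\infty_{\rm loc}(\Omega)$.
\item[ii)] If \eqref{div} holds, then the conclusions of Theorem \ref{main} are true for all such domains and data.
\item[iii)] If \eqref{div} fails, then there are a bounded Lipschitz domain and Lipschitz data for which $u$ jumps across a segment in $\Omega$.
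\end{enumerate}
\end{theorem}

\emph{Proof of Theorem \ref{sharp}.} Part i) follows from Proposition \ref{p2}. For ii) let $Q=(-3R,3R)^2\Subset\Omega$. By symmetry it suffices to bound $\partial_1\ud$ from above on $(-R,R)^2$ along a sequence $\delta\to0$. We write $\beta=\beta_+$.

\emph{Step 1. The stream function.} Define $\psi_\delta$ on $\overline Q$ by
\begin{equation}\label{stream}
\nabla\psi_\delta=(-\sigma_{\delta,2},\sigma_{\delta,1}),\qquad\psi_\delta(0)=0 .
\end{equation}
Then $\partial_1\psi_\delta$ is uniformly bounded by Proposition \ref{p2}, and $\partial_2\psi_\delta$ is bounded in $L^2$. Averaging over an $x_1$-interval of length $r<R$ gives
\[
|\psi_\delta(x_1,s)-\psi_\delta(x_1,t)|\le c\big(r+\sqrt{|s-t|/r}\big).
\]
So the $\psi_\delta$ are equicontinuous, and $\psi_\delta\to\psi$ uniformly along a sequence.

Put $b_\delta=\sigma_{\delta,1}-\delta\partial_1\ud$ and fix $t<s$ in $[-2R,2R]$. By \eqref{energy} and \eqref{f1d}, the Lipschitz function
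\[
d(x_1)=\beta(s-t)-\psi(x_1,s)+\psi(x_1,t)
\]
is the $L^1$-limit of the nonnegative functions $\int_t^s(\beta-b_\delta)\D x_2$.

\emph{Step 2. We have $d>0$ on $(-3R,3R)$.} For $\theta>0$ let
\[
k(\theta)=\big|\{r>0:\ \beta-f_1'(r+1)\ge\theta\}\big| .
\]
This function is finite and nonincreasing, and it vanishes for large $\theta$. By \eqref{div} it is not integrable at $0$. If $\beta-b_\delta<\theta$ at some point, then \eqref{f1d} gives $|\partial_1\ud|\ge k(\theta)$ there. Hence everywhere
\begin{equation}\label{cheb}
|\partial_1\ud|\ge k(\theta)\Big(1-\frac{\beta-b_\delta}\theta\Big).
\end{equation}
Suppose that $d(t_0)=0$. For $x_1>t_0$ we then have $d(x_1)\le\frac12(s-t)\theta(x_1)$, where $\theta(x_1)=C(x_1-t_0)$ with some $C>0$. We integrate \eqref{cheb}, with this $\theta$, over $(t_0+r,3R)\times(t,s)$ and let $\delta\to0$. By \eqref{energy},
\[
\frac{s-t}2\int_{t_0+r}^{3R}k\big(C(x_1-t_0)\big)\D x_1\le c
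\]
for all small $r>0$, which is impossible.

\emph{Step 3. Proof of ii).} The field $\tau=(-\partial_2\ud,\partial_1\ud)$ is divergence free, and the Euler equation gives $\partial_2\tau_1\partial_1\tau_2=-\partial_{22}\ud\,\partial_{11}\ud\ge0$. By Proposition \ref{p2}, \eqref{energy} and Lemma \ref{slice}, we have $|\partial_1\ud|\le c$ on two segments $\{t_\pm\}\times[-2R,2R]$. Since \eqref{div} implies $f_1'<\beta$ everywhere, there is $\eps>0$ such that $\partial_2\psi_\delta\le\beta-\eps$ on these segments for small $\delta$.

By Step 2 and compactness we may decrease $\eps$ so that
\[
\psi(x_1,s)-\psi(x_1,t)\le(\beta-\eps)(s-t)\quad\mbox{if }x_1,s,t\in[-2R,2R],\ s-t\ge R/2 .
\]
For $0\le s-t\le R/2$ we use $d\ge0$. Together this shows, for small $\delta$,
\[
\psi_\delta(x_1,s)-\psi_\delta(x_1,t)\le(\beta-\eps)(s-t)+\tfrac34\eps R\quad\mbox{if }x_1,s,t\in[-2R,2R],\ t\le s .
\]
By \eqref{stream},
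\[
\frac{\partial_{22}\psi_\delta}{f_{1,\delta}''(\partial_1\ud)}+\frac{\partial_{11}\psi_\delta}{f_{2,\delta}''(\partial_2\ud)}=0 ,
\]
and $\partial_2\ud$ is a function of $\partial_1\psi_\delta$. So Lemma \ref{two} applies to $\psi_\delta$ on the same type of rectangles as in Proposition \ref{p2}, now with $L=\beta-\eps$ and $\omega=\frac34\eps R$. It yields $\sigma_{\delta,1}\le\beta-\eps/4$ on $(-R,R)^2$. By \eqref{f1d}, $\partial_1\ud\le c$ there, which proves ii).

\emph{Step 4. Proof of iii).} After a reflection we may assume that the first integral in \eqref{div} is finite. This means $f_1^*(\beta)<\infty$ for the conjugate function. Then
\[
\phi(t)=\operatorname{sgn}(t)\big[f_1^*(\beta)-f_1^*(\beta-|t|)\big],\qquad|t|\le\beta,
\]
is absolutely continuous, and Lipschitz away from $0$. Its derivative $(f_1^*)'(\beta-|t|)$ is bounded from below. Let
\[
u^+(s)=f_2^*(s)+N,\qquad u^-(s)=-f_2^*(-s),
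\]
with $N$ so large that $u^+>u^-$ on $[-3,3]$. Define
\[
u(x)=\phi(x_1)+u^\pm(x_2)\ \mbox{ for }\pm x_1>0,\qquad\sigma(x)=\big(\beta-|x_1|,\ \operatorname{sgn}(x_1)\,x_2\big).
\]
Then $\dv\sigma=0$ in $\R^2$, and $f(\nabla^au)+f^*(\sigma)=\sigma\cdot\nabla^au$ almost everywhere in $\{|x_1|<\beta\}$.

To obtain Lipschitz data we bend the boundary towards the singular line, a device also used in \cite{DF}. Choose $\lambda\ge0$ such that $\Phi(t)=\phi(t)+\lambda t$ satisfies $\Phi'\ge1$, and put
\[
g(s)=\Phi^{-1}\Big(\frac\beta2\big[\min\{|s|-1,0\}+\max\{|s|-2,0\}\big]\Big),\qquad|s|\le3 .
\]
Both $g$ and $\phi\circ g=\Phi\circ g-\lambda g$ are Lipschitz, and $|g|\le\beta/2$. Hence
\[
\Omega=\{x:\ |x_2|<3,\ g(x_2)<x_1<\beta\}
\]
is a Lipschitz domain. It contains the segment $\{0\}\times(-1,1)$, across which $u$ jumps, and its boundary contains $S=\{0\}\times\{1\le|x_2|\le2\}$. Set
\[
u_0=u\ \mbox{ on }\partial\Omega-S,\qquad u_0=(2-|x_2|)u^-(x_2)+(|x_2|-1)u^+(x_2)\ \mbox{ on }S .
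\]
This function is Lipschitz on $\partial\Omega$, and we extend it to a Lipschitz function on $\R^2$.

On $S$ we have $\nu=-e_1$ and $u=u^+\ge u_0$. So $\nabla^s\hat u$ is $e_1$ times a nonnegative measure carried by $\{x_1=0\}$, where $\sigma_1=\beta=f^\infty(e_1)$. For every $w$ with $K[w]<\infty$, Fenchel's inequality gives
\[
K[w]\ge\int_{\overline\Omega}\sigma_1\D(\partial_1\hat w)+\int_\Omega\big[\sigma_2\partial_2w-f^*(\sigma)\big]\D x ,
\]
with equality for $w=u$. The right-hand side does not depend on $w$. To see this, note that $\int(\rho_\eps*\sigma)\cdot{\rm d}\nabla(\hat w-\hat u)=0$, and that the first component of $\rho_\eps*\sigma$ converges uniformly while the second converges boundedly a.e.\ on $\Omega$. Thus $u$ is the minimizer of $K$. \qed

\subsection{Densities without splitting structure}

\begin{theorem}\label{nosplit}
Suppose that $n=2$ and that $f$ merely satisfies \eqref{H}. If $\Omega$ is of the form \eqref{normal}, then $u$ is locally Lipschitz. If $f^\infty(\xi)=\infty$ for all $\xi\ne0$, this holds on every bounded Lipschitz domain.
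\end{theorem}

\emph{Proof of Theorem \ref{nosplit}.} Let $B_{3R}=B_{3R}(0)\Subset\Omega$. We first show that
\begin{equation}\label{lin}
f_\delta(\nabla\ud)\le c\,(1+|\nabla\ud|)\quad\mbox{on }B_R .
\end{equation}
If $\ud$ is affine on $B_R$, then $|\nabla\ud|\le\omega_0/R$. So by Remark \ref{flat} it suffices to consider $z\in B_R$ with $D^2\ud(z)\ne0$.

Define $\psi_\delta$ on $B_{3R}$ by \eqref{stream}. The symmetry of the matrix $D^2\ud=D^2f_\delta(\nabla\ud)^{-1}D\sigma_\delta$ is equivalent to $D^2f_\delta(\nabla\ud):D^2\psi_\delta=0$. So $\psi_\delta$ obeys the maximum principle. By \eqref{energy} there is $r\in(R,2R)$ with $\int_{\partial B_r(z)}|\sigma_\delta|\le c$. Hence the map $U=(\ud,\psi_\delta)$ satisfies $|U-U(z)|\le c_1R$ on $\overline{B_r(z)}$, with $c_1$ independent of $\delta$ and $z$.

Put $\xi=\nabla\ud(z)$, $\tau=\sigma_\delta(z)$ and $T=DU(z)$, so that $\det T=\xi\cdot\tau$. Let $F=U-U(z)-T(x-z)$. Then
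\[
\det DF=(\nabla\ud-\xi)\cdot(\sigma_\delta-\tau)\ge c(\delta)|DF|^2,\qquad c(\delta)>0 ,
\]
that is, $F$ is quasiregular.

Suppose that $\xi\cdot\tau>c_1(|\xi|+|\tau|)$. Then both singular values of $T$ exceed $c_1$. Comparing $F$ with $-T(x-z)$ on $\partial B_r(z)$, we get $\deg(F,B_r(z),0)=1$. By Sto\"ilow's factorization (\cite{AIM}, Section 5.5), $F=h\circ\chi$ with $h$ holomorphic and $\chi$ an orientation preserving homeomorphism. The argument principle shows that $\chi(z)$ is a simple zero of $h$. So $F$ maps a neighbourhood $G$ of $z$ homeomorphically onto a disc centred at $0$. Then $G\cap\{F_1>0\}$ is connected, contrary to Lemma \ref{saddle}.

Therefore $\xi\cdot\tau\le c_1(|\xi|+|\tau|)$. With $\zeta=c_1\tau/|\tau|$, convexity gives
\[
f_\delta(\xi)\le f_\delta(\zeta)+\tau\cdot(\xi-\zeta)\le c+c_1|\xi| ,
\]
which is \eqref{lin}.

Now suppose that $\xi_\delta=\nabla\ud(z_\delta)$, $z_\delta\in B_R$, satisfies $|\xi_\delta|\to\infty$ and $\xi_\delta/|\xi_\delta|\to e$ along a sequence $\delta\to0$. Convexity and \eqref{lin} give $f(te)\le f(0)+ct$ for all $t>0$, so $f^\infty(e)<\infty$. This is impossible in the second case of the theorem. In the first case it forces $e=\pm e_1$, which Proposition \ref{cone} excludes. \qed

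\section{Regularity in higher dimensions}\label{higher}

\begin{theorem}\label{nd}
Let $n\ge2$. Suppose that we have \eqref{split} with $f_i\in C^2$, and \eqref{e2} with $\hat\mu+\max\{q,2\}<4$. Assume one of the following:
\begin{enumerate}
\item[i)] $\Omega=(a,b)\times D$ is a cylinder and $f_1''>0$;
\item[ii)] $\Omega$ is convex and \eqref{e1} holds with arbitrary $\mu$ and $\gamma$.
\end{enumerate}
Then $u\in W^{1,1}(\Omega)\cap C^{1,\alpha}(\Omega)$ for all $\alpha<1$.
\end{theorem}

We first prove H\"older continuity in $x_1$ with every exponent below $1$. That a priori H\"older continuity widens the admissible range of exponents is known from double phase problems \cite{BCM}.

\emph{Proof of Theorem \ref{nd}.} We may assume $q\ge2$. Then $\vartheta:=\hat\mu+q-2\in[0,2)$.

\emph{Step 1. Regularization.} With $\Lambda_\delta(s)=\min\{1/\delta,(1+s)^{q-2}\}\ge1$ we have
\begin{equation}\label{e2d}
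c^{-1}(1+|\xi'|)^{-\vartheta}\Lambda_\delta(|\xi'|)\,I\le D^2f_{2,\delta}(\xi')\le c\,\Lambda_\delta(|\xi'|)\,I .
\end{equation}
Indeed, the minimum point in \eqref{fd} satisfies $\xi=\zeta+\delta Df(\zeta)$, and
\[
D^2g_\delta(\xi)=\big(D^2f(\zeta)^{-1}+\delta I\big)^{-1}.
\]
So an eigenvalue $\lambda$ is replaced by a number comparable to $\min\{\lambda,1/\delta\}$. Monotonicity of $Df_2$ gives $|\zeta'|\le|\xi'|+c$. If $(1+|\zeta'|)^{q-2}\le1/\delta$, then also $|\xi'|\le c(1+|\zeta'|)$. Thus $\Lambda_\delta(|\zeta'|)$ and $\Lambda_\delta(|\xi'|)$ are always comparable, and \eqref{e2d} follows for the second part of $g_\delta$. Mollifying and adding $\delta I$ only changes the constants.

In the same way, since $|\xi_1-\zeta_1|\le c\delta$, the functions $f_{1,\delta}''$ lie between uniform positive bounds on bounded sets. In case ii) they satisfy \eqref{e1} uniformly.

\emph{Step 2. Continuity in the linear direction.} Let $L\ge1$ be a Lipschitz constant of $u_0$ and let $(a,b)$ be the projection of $\Omega$ to the $x_1$-axis. In case i), if $a<t\le s<b$ and one of the points $(s,y)$, $(t,y)$ lies on $\partial\Omega$, then so does the other. Lemma \ref{two} gives at once
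\begin{equation}\label{cyl}
|\partial_1\ud(x)|\le L+\frac{\omega_0}{\min\{x_1-a,b-x_1\}} .
\end{equation}

In case ii) fix $\alpha\in[1/2,1)$ and a small $R>0$. We claim that
\begin{equation}\label{bdry}
|\ud(x)-u_0(z)|\le c|x-z|^\alpha\quad\mbox{for }x\in\overline\Omega,\ z\in\partial\Omega,\ a+R\le z_1\le b-R .
\end{equation}
Let $z=0$ and let $\ell$ be a unit vector with $\ell\cdot x>0$ on $\Omega$. Testing with points of $\overline\Omega$ on the hyperplanes $x_1=a$ and $x_1=b$ gives $R|\ell_1|\le|\ell'|\operatorname{diam}\Omega$. So $|\ell'|\ge c^{-1}$. Put
\[
H=T(\ell\cdot x)^\alpha,\qquad W=L\Big(\sqrt{|x|^2+H^2}+NH\Big),\qquad N=\frac{2\alpha}{1-\alpha}\ge2 .
\]
By choosing the constant $T$ large we can make $P=|\nabla'H|$ as large as we wish throughout $\Omega$. We have
\[
ND^2H=-\frac2H\nabla H\otimes\nabla H,\qquad D^2\sqrt{|x|^2+H^2}\le\frac1H(I+\nabla H\otimes\nabla H).
\]
Therefore
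\[
D^2W\le\frac LH(I-\nabla H\otimes\nabla H).
\]
For $P\ge1$ we also have $LP\le|\nabla'W|\le L(N+2)P$. Moreover $|\partial_1W|\le L(N+2)$ wherever $|\partial_1H|\le1$, so that $f_{1,\delta}''(\partial_1W)(1-|\partial_1H|^2)\le c$ everywhere. With \eqref{e2d} we obtain
\[
D^2f_\delta(\nabla W):D^2W\le\frac LH\Big[c+\Lambda_\delta(|\nabla'W|)\big(c-c^{-1}P^{2-\vartheta}\big)\Big]<0
\]
for $T$ large, independently of $\delta$ and $z$.

Hence $\ud-W$ has no interior maximum. Since $W\ge L|x|\ge u_0-u_0(0)$ on $\partial\Omega$, we get $\ud-u_0(0)\le W\le c|x|^\alpha$. The same argument for $-\ud$ proves \eqref{bdry}.

For $0<h\le R$ we have $(s-t)^\alpha\le h^\alpha+h^{\alpha-1}(s-t)$. So Lemma \ref{two} applies with $\eps=ch^\alpha$ and slope $ch^{\alpha-1}$. For every ball $B\Subset\Omega$ and every $\alpha\in(0,1)$ it gives
\begin{equation}\label{hold}
|\ud(x+he_1)-\ud(x)|\le c(\alpha,B)\,|h|^\alpha\quad\mbox{if }x,\ x+he_1\in B .
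\end{equation}

\emph{Step 3. A decay estimate.}

\begin{proposition}\label{decay}
Let $v$ be a smooth solution of $\dv(A\nabla v)=0$ on $\overline{B_r(z)}$, with $A$ smooth, symmetric and positive definite. Suppose that on $\{v>k\}$
\[
\lambda_0I\le A\le\Lambda I,\qquad A\ge\lambda\,e_i\otimes e_i ,
\]
where $\lambda_0,\lambda>0$. Suppose also that every segment in $B_r(z)$ of length $\rho$ parallel to $e_i$ meets $\{v\le k\}$. Then, for all $l\in\mathbb N$,
\[
v(z)-k\le c(n,l)\Big(\frac\Lambda{\lambda_0}\Big)^{c(n)}\Big(\frac{\Lambda\rho^2}{\lambda r^2}\Big)^l\sup_{B_r(z)}(v-k)_+ .
\]
\end{proposition}

\emph{Proof of Proposition \ref{decay}.} Let $w=(v-k)_+$ and $\eta\in C_0^\infty(B_r(z))$. The function $\eta w$ has a zero on every segment of length $\rho$ parallel to $e_i$. The one-dimensional Poincar\'e inequality and Caccioppoli's inequality give
\[
\int\eta^2w^2\le\rho^2\int|\partial_i(\eta w)|^2\le c\rho^2\frac\Lambda\lambda\int|\nabla\eta|^2w^2 .
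\]
We iterate this $2l$ times on nested balls between $B_{r/2}(z)$ and $B_r(z)$. Finally, $w$ is a subsolution for the matrix that equals $A$ on $\{v>k\}$ and $\lambda_0I$ elsewhere. So Moser's iteration (\cite{GT}, Section 8.6) gives
\[
w(z)^2\le c(\Lambda/\lambda_0)^{c(n)}r^{-n}\int_{B_{r/2}(z)}w^2 ,
\]
and the claim follows. \qed

\emph{Step 4. Conclusion.} Fix a ball $B\Subset\Omega$ of radius at most $1$. In case i), \eqref{cyl} implies \eqref{hold} and keeps $f_{1,\delta}''(\partial_1\ud)$ between positive constants on $B$. So in this case we may argue with $\mu=\gamma=0$.

Choose $\eps>0$ with $\eps(\gamma+2)<2-\vartheta$. Let $d=\operatorname{dist}(\cdot,\partial B)$, let $x_0$ maximize $d^{1/\eps}(1+|\nabla\ud|)$ over $\overline B$, and put $M=1+|\nabla\ud(x_0)|$. We have to bound this maximum uniformly. If it exceeds $1$, then $d(x_0)\ge M^{-\eps}$. Suppose that this is the case and that $M$ is large.

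With $r=M^{-\eps}/4$ we have $|\nabla\ud|\le2^{1/\eps}M$ on $B_{2r}(x_0)$. On this ball the eigenvalues of $A=D^2f_\delta(\nabla\ud)$ lie in $[c^{-1}M^{-m},cM^m]$, where $m>0$ depends only on the exponents. Each function $v=\pm\partial_i\ud$ solves $\dv(A\nabla v)=0$.

First let $v=\pm\partial_1\ud$, $k=M^\eps$, $\rho=M^{-m-1}$ and $z\in B_r(x_0)$. Choose $\alpha$ with $(m+1)(1-\alpha)<\eps$. By \eqref{hold} and the mean value theorem, the segment condition of Proposition \ref{decay} holds for large $M$. Moreover $\Lambda\rho^2/(\lambda r^2)\le cM^{2\eps-2}$, a negative power of $M$. Taking $l$ large, we obtain
\begin{equation}\label{small}
|\partial_1\ud|\le2M^\eps\quad\mbox{on }B_r(x_0).
\end{equation}

Consequently some $v=\pm\partial_i\ud$ with $i\ge2$ satisfies $v(x_0)\ge M/(2n)$. Now take $k=M/(4n)$, $\rho=\omega_0/k$ and $z=x_0$. The segment condition follows from $\operatorname{osc}\ud\le\omega_0$. On $\{v>k\}\cap B_r(x_0)$ the quantity $|\nabla'\ud|$ is comparable to $M$. By \eqref{e2d} and \eqref{small} we may take
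\[
\Lambda=cM^{\eps\gamma}\Lambda_\delta(M),\qquad\lambda=c^{-1}M^{-\vartheta}\Lambda_\delta(M),\qquad\lambda_0=c^{-1}M^{-m}.
\]
Then $\Lambda\rho^2/(\lambda r^2)\le cM^{\vartheta-2+\eps(\gamma+2)}$, again a negative power of $M$. For large $l$, Proposition \ref{decay} gives $M/(4n)\le c$.

Hence $\nabla\ud$ is locally bounded uniformly in $\delta$. Theorem \ref{ex} and Remark \ref{upgrade} complete the proof. \qed

\end{document}
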